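\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{takeaway}{Takeaway}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cut}{\square}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[1]{\langle #1\rangle_\mu}
\newcommand{\diff}{\,\mathrm{d}}

\title[Gradient flows on deep graphon networks]{Gradient flows on deep graphon networks: global convergence and scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

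\begin{document}

\begin{abstract}
The weights of a multi-layer neural network form a sequence of bipartite graphs, and training in the mean-field scaling is a gradient flow on their edge weights. The known global convergence theorems for this flow assume that it converges. We prove global convergence without such an assumption, at every depth, after one small random perturbation of the initial weights. For example, take a $\tanh$ network with arbitrary bounded weights, add Cauchy noise of arbitrarily small scale, and train all layers on any finite data set. With high probability the flow converges exponentially fast to a global minimizer. The rate does not depend on the width, and polynomial width suffices. The same holds for a sparse perturbation that is invisible in the graphon limit. We deduce that, for a dense set of initial graphons, the finite flows converge to the graphon flow in the cut metric uniformly over all time. Versions for the maximal update parametrization and for the population risk are also given.
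\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sigma\colon\rr\to\rr$ be an activation function, applied to vectors coordinate-wise, and let $b\ge2$. A fully connected network with $b$ hidden layers of width $N$ is a tuple $\theta=(A_1,\dots,A_b,a)$, where $A_1\in\rr^{N\times(d+1)}$, $A_2,\dots,A_b\in\rr^{N\times N}$ and $a\in\rr^N$. For an input $x\in\rr^d$, put $\bar x=(x,1)$ and
\begin{equation}\label{eq:net}
z_1=A_1\bar x,\qquad z_l=\frac1N A_lh_{l-1},\qquad h_l=\sigma(z_l),\qquad \hat y(x)=\frac1N\,a\cdot h_b .
\end{equation}
Given a random pair $(X,Y)$, the risk of $\theta$ is $R(\theta)=\frac12\E[(\hat y(X)-Y)^2]$. Training is modeled by the Cauchy problem
\begin{equation}\label{eq:flow}
\dot A_1=-N\nabla_{A_1}R,\qquad \dot A_l=-N^2\nabla_{A_l}R\quad(2\le l\le b),\qquad \dot a=-N\nabla_aR .
\end{equation}
This is the \emph{mean-field scaling}, in which the features $h_l$ can move by an amount of order one however large $N$ is. Two questions arise. Does the solution have a limit as $N\to\infty$? Does it reach a global minimum of $R$ as $t\to\infty$?

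With one hidden layer, the limit is a Wasserstein gradient flow~\cite{MMN18,CB18}. With several, the matrices $A_l$ are edge weights of large graphs with exchangeable vertices. This led Oh, Pal, Somani and Tripathi~\cite{OPST} to develop gradient flows on graphons. They treat a single graph, and leave open the multi-layer network that motivated them. Their long-time estimates rely on convexity, which $R$ lacks. Limits of~\eqref{eq:flow} on bounded time intervals have been constructed in other formalisms~\cite{AOY19,NP23}. These works also show that light-tailed i.i.d.\ initial weights make the neurons of the middle layers indistinguishable.

The second question is much less understood. The theorem of Chizat and Bach~\cite{CB18} for one hidden layer, and its recent extension in~\cite{PPP26}, say that \emph{if} the limiting flow converges, then its limit is optimal. Pham and Nguyen~\cite{PN20,NP23} prove such a statement at every depth for certain correlated initializations. They assume that all weights converge and that the velocity of the output weights tends to zero uniformly. In the maximal update parametrization ($\mu$P) of~\cite{YH21}, the theorem of~\cite{CYZG25} is also conditional on convergence. Unconditional theorems for deep networks concern other settings:
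\begin{itemize}
\item the lazy scaling, where the features stay at their initial values~\cite{JGH18,DLL19,ALS19,COB19};
\item the training of a single hidden layer~\cite{CVB22};
\item linearly independent inputs together with a special initialization~\cite{Cha22};
\item many small networks in parallel, trained for so short a time that the inner weights hardly move~\cite{DK22}.
\end{itemize}

In this paper we prove that~\eqref{eq:flow} converges to a global minimizer at every depth, with all layers trained, with no noise or penalty during training, and with no hypothesis on the trajectory. What we require is a sigmoidal activation and one random perturbation of the initial weights, which can be taken arbitrarily small. Some condition on the starting point is unavoidable, since $\theta=0$ is stationary when $\sigma(0)=0$. To the best of our knowledge, this is the first unconditional theorem of its kind for fully connected deep networks in the mean-field scaling.

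\subsection{Setup and Main results}\label{sec:setup}
Throughout, $\abs{X}\le1$ and $\E[Y^2]\le B^2$ for some $B\ge1$. We say that the \emph{data are finite} if $(X,Y)$ is uniform on $n$ points $(x_i,y_i)$ with distinct inputs. In that case we fix $\Delta\in(0,1]$ such that $\abs{x_i-x_j}\ge\Delta$ for $i\neq j$.

\begin{definition}[Activations]
The function $\sigma$ is \emph{sigmoidal} if it is $C^2$, $\abs\sigma\le1$, $\sigma'$ and $\sigma''$ are bounded, and $\sigma(z)\to\pm1$ as $z\to\pm\infty$. It is \emph{saturating} if, in addition, $\abs{\sigma'(z)}$ decays exponentially as $\abs z\to\infty$.
\end{definition}

We always assume that $\sigma$ is sigmoidal. Both $\tanh$ and $\operatorname{erf}$ are saturating. A network has \emph{weights bounded by $B$} if the rows of $A_1$ have length at most $B$ and all its other entries lie in $[-B,B]$.

Given a deterministic network $\theta^\circ$, define a random initial condition $\theta_0$ by
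\begin{equation}\label{eq:init}
A_1=A_1^\circ+(\rho_ug_u)_{u\in[N]},\qquad A_l=A_l^\circ+NP_l\quad(2\le l\le b),\qquad a=a^\circ .
\end{equation}
Here the $g_u$ are standard Gaussian row vectors in $\rr^{d+1}$, the $\rho_u$ are copies of a random variable $\rho\ge0$, and the entries of the matrices $P_l$ are copies of a symmetric random variable $\xi$. All of them are independent, and their laws may depend on $N$. We write $(\theta_t)_{t\ge0}$ for the solution of~\eqref{eq:flow} started at $\theta_0$.

\begin{theorem}[Global convergence]\label{thm:main}
Let $\sigma$ be saturating, let the data be finite, and let $\theta^\circ$ have weights bounded by $B$. There is a constant $C=C(b,\sigma)$ with the following property. Suppose that $p,q,q_1\in(0,1)$ and $K>0$ satisfy the following conditions.
\begin{enumerate}
\item $N\,\Prob\{\abs\xi>s\}\le 1/s$ for all $s>0$.
\item $N\,\Prob\{\xi\ge2K\}\ge q$ and $\Prob\{\rho\ge32nK/\Delta\}\ge q_1$.
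\item $K\ge C\big(B+\log\frac1{\kappa p}\big)$, where $\kappa:=2^{-15}\Delta n^{-3}q_1(q/8)^{b-1}$.
\end{enumerate}
If $N\ge K/\kappa$, then with probability at least $1-p$,
\[
R(\theta_t)\le e^{-2\kappa t}R(\theta_0)\qquad\text{for all }t\ge0,
\]
and $\theta_t$ converges to a global minimizer of $R$.
\end{theorem}

The conditions only ask that weights of size $K$ be not exponentially rare in $K$, and that the perturbation be no larger than a Cauchy one. We record two cases. In the first, the perturbation has a fixed law.

\begin{corollary}[Cauchy weights]\label{cor:cauchy}
Let $\sigma$, the data and $\theta^\circ$ be as in Theorem~\ref{thm:main}, and let $\epsilon,p\in(0,1)$. Add $\epsilon$ times a standard Cauchy variable to each entry of $A^\circ_2,\dots,A^\circ_b$, and $\epsilon$ times a standard multivariate Cauchy vector to each row of $A_1^\circ$, all independently. For suitable constants $c,C>0$ that depend only on $b$ and $\sigma$, put
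\[
K=C\Big(B+\log\frac n{\epsilon\Delta p}\Big),\qquad \kappa=c\,\frac{\Delta^2}{n^4}\Big(\frac\epsilon K\Big)^b .
\]
If $N\ge K/\kappa$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

The rate does not depend on $N$ or $d$. At fixed depth, the training time and the required width are polynomial in $n$, $B$, $1/\Delta$ and $1/\epsilon$. The choice $\theta^\circ=0$ is allowed, and gives an i.i.d.\ initialization of $A_2,\dots,A_b$. The Cauchy tail is critical here: for a fixed law with tail $o(1/s)$, such a network learns nothing in bounded time (Proposition~\ref{prop:sharp}).

In the second case the perturbation is sparse, and it leaves the early dynamics intact. We write $\norm\theta_1$ for the sum, over the layers, of the average size of a weight (of a row, for $A_1$).

\begin{theorem}[Sparse perturbations]\label{thm:sparse}
Let $\sigma$, the data and $\theta^\circ$ be as in Theorem~\ref{thm:main}. For small $q>0$ put $K=\log^2(1/q)$. Let $\xi$ take each of the values $\pm2K$ with probability $q/N$, let $\rho=K^2$ with probability $q$, and let both be zero otherwise.
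\begin{enumerate}
\item[(a)] There are $c,q_0>0$, depending only on $b,\sigma,n,\Delta,B$, such that for $q\le q_0$ the conclusion of Theorem~\ref{thm:main} holds with $p=q$ and $\kappa=cq^b$, whenever $N\ge K/\kappa$.
\item[(b)] Let $(\theta_t^\circ)_{t\ge0}$ be the flow started at $\theta^\circ$. For every $T<\infty$, we have $\sup_{t\le T}\norm{\theta_t-\theta_t^\circ}_1\to0$ in probability as $q\to0$, uniformly in $N$ and $\theta^\circ$.
\end{enumerate}
\end{theorem}

Thus the perturbed network first learns whatever features the unperturbed one learns, and it cannot remain stuck afterwards.

We now turn to the scaling limit. A \emph{graphon network} is obtained by replacing the index set of each layer by $[0,1]$ and the weights by bounded measurable functions. Finite networks are the step functions among them. Section~\ref{sec:background} defines the gradient flow on graphon networks and their cut metric $\delta_\cut$.

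\begin{theorem}[Convergence of gradient flows]\label{thm:limit}
Let $\theta_0$ and $\theta_0^{(k)}$, $k\in\mathbb N$, be graphon networks with uniformly bounded weights such that $\delta_\cut(\theta_0^{(k)},\theta_0)\to0$.
\begin{enumerate}
\item[(a)] For every $T<\infty$, $\sup_{t\le T}\delta_\cut(\theta^{(k)}_t,\theta_t)\to0$ as $k\to\infty$.
\item[(b)] Let $\sigma$ be saturating and let the data be finite. There is a $\delta_\cut$-dense set $\mathcal G$ of graphon networks with the following property. If $\theta_0\in\mathcal G$, then $\theta_0^{(k)}\in\mathcal G$ for all large $k$, the risks $R(\theta_t)$ and $R(\theta_t^{(k)})$ tend to zero at a common exponential rate, and
\[
\lim_{k\to\infty}\ \sup_{t\ge0}\ \delta_\cut(\theta^{(k)}_t,\theta_t)=0 .
\]
\end{enumerate}
\end{theorem}

Part (a) is the multi-layer statement asked for in~\cite{OPST}. It is close in spirit to~\cite{NP23}, and the new content lies in part (b). For one hidden layer, the passage from decay of the risk to estimates that are uniform in time is studied in~\cite{GB26}.

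Our last theorem allows an arbitrary data distribution and Gaussian initial weights, at the price of a heavier perturbation. Call $\theta^\circ$ \emph{norm-bounded by $B$} if the root mean squares of the rows of $A_1^\circ$ and of the entries of $a^\circ$, and the operator norms of the matrices $A_l^\circ/N$, $l\ge2$, are at most $B$. The $\mu$P initialization, in which $A_l^\circ/\sqrt N$ has standard Gaussian entries, is norm-bounded with high probability, and~\eqref{eq:flow} is its training dynamics. Let $R_*$ denote the Bayes risk, that is, the infimum of the risk over all measurable predictors.

\begin{theorem}[General data and $\mu$P]\label{thm:stable}
Let $0<\alpha<1/b$ and $\epsilon\in(0,1)$, and let $\theta^\circ$ be norm-bounded by $B$. In~\eqref{eq:init}, let $\xi$ be $\epsilon N^{-1/\alpha}$ times a standard symmetric $\alpha$-stable variable, and let $\rho_ug_u$ be $\epsilon$ times a standard rotation invariant $\alpha$-stable vector.
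\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $T<\infty$ such that $\Prob\{R(\theta_T)\le R_*+\eta\}\to1$ as $N\to\infty$.
\item[(b)] If the data are finite, there is $\kappa>0$ such that, with probability tending to one as $N\to\infty$, $R(\theta_t)\le e^{-2\kappa t}R(\theta_0)$ for all $t\ge0$.
\end{enumerate}
Neither $T$ nor $\kappa$ depends on $N$ or on $\theta^\circ$.
\end{theorem}

\subsubsection{An example and discussion}\label{sec:example}
The mechanism is easiest to see in the following variant (Proposition~\ref{prop:rewire}). Start from any norm-bounded network, such as a $\mu$P network, and select each neuron independently with a small probability $q$. Give a selected neuron of the first layer a long random weight vector. Replace the incoming weights of any other selected neuron by a single edge of strength $K$ from a random neuron of the previous layer.

This creates about $q^bN$ \emph{chains} running through all the layers. The first neuron of a chain computes the sign of a random affine function, and each later neuron copies that sign. As long as the chains survive, the Gram matrix of every layer is bounded below by some $\kappa$ of order $q^b$. The bound in the last layer makes the risk decay exponentially. The bounds in the other layers show that the backpropagated signals are integrable in time, with integrals polynomial in $1/\kappa$. Since $\sigma'$ is exponentially small in $K$ along a chain, the chains do survive once $K$ is a large multiple of $\log(1/\kappa)$. No neuron outside the chains needs to stay near its initial position.

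Several ingredients have precedents. Bounding a Gram matrix from below to obtain the inequality of Polyak~\cite{Pol63} is standard in the lazy scaling~\cite{DLL19,ALS19}. The use of large inner weights of sigmoid neurons that training barely changes, together with convexity in the output weights, appears in~\cite{BKLW24,DK22}. Neal~\cite{Nea96} observed that individual stable weights remain visible at infinite width. Deep stable networks at initialization are studied in~\cite{FFP20,JLLY21}, and the training of shallow ones in a kernel regime in~\cite{FFP22}. The new points are that chains form by themselves inside a fully connected random network, and that they persist for all time while the rest of the network moves freely.

\subsection{Extensions and future directions}
Our results do not cover an unperturbed Gaussian initialization, nor unbounded activations such as ReLU. They concern the continuous-time flow, and we make no claim about generalization from a finite sample. The rate $\kappa$ is certified by a small set of neurons, and is presumably pessimistic.

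Theorem~\ref{thm:limit} does not apply to Cauchy weights, which are unbounded. We expect their scaling limit to combine a graphon, for the trained increments, with a random weighted tree, for the large initial weights. We have not constructed this limit.

\subsection{Notations}
We write $[N]=\{1,\dots,N\}$, and $\abs{\,\cdot\,}$ for the Euclidean norm. The law of $X$ is $\mu$, and $\mu[f]=\int f\diff\mu$. The inner product and norm of $L^2(\mu)$ are $\inner{\cdot,\cdot}$ and $\norm{\cdot}_\mu$. The symbols $\norm\cdot_1$ and $\norm\cdot_2$ denote the norms of $L^1$ and $L^2$ on $[0,1]$ or $[0,1]^2$. For vectors in $\rr^N$ they are therefore \emph{averages} over the coordinates. For an operator $M$ put $\norm M_{\infty\to2}=\sup\{\norm{Mh}_2:\norm h_\infty\le1\}$. By duality, $\norm{M^\top f}_1\le\norm M_{\infty\to2}\norm f_2$. Constants $c,C$ may change from line to line.

\subsection{Organization of the paper}
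Section~\ref{sec:background} introduces graphon networks and their gradient flows. Section~\ref{sec:prelims} collects the probabilistic estimates. Section~\ref{sec:flows} is the core of the paper. It proves the persistence of chains (Proposition~\ref{prop:persist}), and then Theorems~\ref{thm:main}, \ref{thm:sparse} and~\ref{thm:limit}. Section~\ref{sec:examples} treats Cauchy, rewired and stable initializations.

\section{Background material}\label{sec:background}

This section adapts the usual notions of graph limit theory~\cite{Lov12,OPST} to layered networks, and recalls two elementary facts about gradient flows.

\subsection{Graphon networks and the cut metric}

\begin{definition}[Graphon networks]
A \emph{graphon network} $\theta=(A_1,\dots,A_b,a)$ consists of bounded measurable functions $A_1\colon[0,1]\to\rr^{d+1}$, $A_2,\dots,A_b\colon[0,1]^2\to\rr$ and $a\colon[0,1]\to\rr$. Let $M_l$ be the integral operator with kernel $A_l$, and put
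\[
z_1(u,x)=A_1(u)\cdot\bar x,\quad z_l(\cdot,x)=M_lh_{l-1}(\cdot,x),\quad h_l=\sigma(z_l),\quad \hat y(x)=\int_0^1a(v)h_b(v,x)\diff v .
\]
\end{definition}

We identify a network of width $N$ with the graphon network that is constant on the cells of the uniform partition into $N$ intervals. Then $M_l$ is the matrix $A_l/N$, and we recover~\eqref{eq:net}. We put $\norm\theta_2^2=\sum_l\norm{A_l}_2^2+\norm a_2^2$ and $\norm\theta_1=\sum_l\norm{A_l}_1+\norm a_1$. Note that the operator norm of $M_l$ on $L^2$ is at most $\norm{A_l}_2$.

\begin{definition}[Cut metric]
For a kernel $A$, let $\norm A_\cut$ be the supremum of $\abs{\iint f(v)A(v,u)g(u)\diff v\diff u}$ over $\norm f_\infty,\norm g_\infty\le1$. Put
\[
d_\cut(\theta,\theta')=\norm{A_1-A_1'}_1+\sum_{l=2}^b\norm{A_l-A_l'}_\cut+\norm{a-a'}_1 .
\]
The distance $\delta_\cut(\theta,\theta')$ is the infimum of $d_\cut$ over all relabelings of $\theta'$ by $b$ measure preserving bijections of $[0,1]$, one for each layer.
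\end{definition}

Clearly $\delta_\cut(\theta,\theta')\le d_\cut(\theta,\theta')\le\norm{\theta-\theta'}_1\le\sqrt{b+1}\,\norm{\theta-\theta'}_2$.

\subsection{Gradient flows and Gram forms}
Let $f_*(x)=\E[Y\mid X=x]$ and $r=\hat y-f_*$, so that $R-R_*=\frac12\norm r_\mu^2$. For finite data, $R_*=0$. Define the backpropagated signals by
\[
\psi_b(v,x)=a(v)r(x),\qquad \chi_l=\sigma'(z_l)\psi_l,\qquad \psi_{l-1}(\cdot,x)=M_l^\top\chi_l(\cdot,x).
\]
By the chain rule, the gradient flow $\dot\theta=-\nabla R(\theta)$ for the norm $\norm\cdot_2$ is
\begin{equation}\label{eq:gf}
\dot A_1(u)=-\mu[\chi_1(u,\cdot)\bar x],\quad \dot A_l(v,u)=-\inner{\chi_l(v,\cdot),h_{l-1}(u,\cdot)},\quad \dot a(v)=-\inner{r,h_b(v,\cdot)} .
\end{equation}
On networks of width $N$ this is~\eqref{eq:flow}. The flow commutes with relabelings.

\begin{lemma}\label{lem:exist}
For every graphon network $\theta_0$, equation~\eqref{eq:gf} has a unique solution in $L^\infty$ for all $t\ge0$, and
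\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\,\frac12\norm{r_t}_\mu^2=-\norm{\dot\theta_t}_2^2 .
\end{equation}
If $\theta_0$ has weights bounded by $B'$, then on $[0,T]$ the weights are bounded by a constant $C=C(B,B',T,b,\sigma)$, and $\abs{\psi_l},\abs{\chi_l}\le C\abs r$.
\end{lemma}
\begin{proof}
The vector field is Lipschitz on bounded subsets of $L^\infty$. This gives a unique local solution, and~\eqref{eq:energy} is the chain rule. Hence $\norm{r_t}_\mu\le B+B'$, which bounds $\dot a$. Bounds on $a,A_b,\dots,A_{l+1}$ give $\abs{\psi_l},\abs{\chi_l}\le C\abs r$, and therefore a bound on $\dot A_l$. Downward induction on $l$ proves the estimates, which rule out blow-up.
\end{proof}

\begin{definition}[Gram forms]
For $\phi\in L^2(\mu)$, let $G_l(\phi)=\int_0^1\inner{\phi,h_l(u,\cdot)}^2\diff u$. We write $\lambda_l(\theta)$ for the infimum of $G_l(\phi)$ over $\norm\phi_\mu=1$.
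\end{definition}

\begin{lemma}\label{lem:PL}
If $\lambda_b(\theta_t)\ge\kappa>0$ for $t\in[0,T]$, then
\[
\norm{r_t}_\mu\le e^{-\kappa t}\norm{r_0}_\mu\quad(t\le T),\qquad \int_0^T\norm{\dot\theta_t}_2\diff t\le\norm{r_0}_\mu/\sqrt\kappa .
\]
In particular, suppose that $\lambda_b\ge\kappa$ on the $\norm\cdot_2$-ball around $\theta_0$ of some radius $D>\norm{r_0}_\mu/\sqrt\kappa$. Then the flow never leaves this ball, and both bounds hold for every $T$.
\end{lemma}
\begin{proof}
We have $\norm{\dot\theta}_2^2\ge\norm{\dot a}_2^2=G_b(r)\ge\kappa\norm r_\mu^2$. While $r\ne0$, equation~\eqref{eq:energy} gives $\frac{\mathrm d}{\mathrm dt}\norm r_\mu\le-\sqrt\kappa\norm{\dot\theta}_2\le-\kappa\norm r_\mu$. If $r=0$, the flow is stationary. For the last claim, apply the length bound up to the first exit time from the ball.
\end{proof}

\section{Preliminaries}\label{sec:prelims}

Here we show that random half-spaces are rich enough as features, that random matrices with small variances act weakly on bounded vectors, and that sparse random links form many disjoint paths. The main outcome is Lemma~\ref{lem:gram}.

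For $g\in\rr^{d+1}$ let $s_g(x)=\sign(g\cdot\bar x)$. The two parts of the next lemma are variants of well-known facts, see~\cite{OS20} and~\cite{Cyb89} respectively.

\begin{lemma}\label{lem:half}
Let $g$ be a standard Gaussian vector in $\rr^{d+1}$.
\begin{enumerate}
\item[(a)] If the data are finite and $\zeta=\Delta/(16n)$, then for every $\phi\in L^2(\mu)$,
\[
\E\Big[\inner{\phi,s_g}^2\,\ind\{\min\nolimits_i\abs{g\cdot\bar x_i}\ge\zeta\}\Big]\ge2^{-10}\Delta n^{-3}\norm\phi_\mu^2 .
\]
\item[(b)] For any $\mu$, the functions $\E[F(g)s_g]$, with $F$ bounded and measurable, are dense in $L^2(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=(g',\beta)$ with $\beta\in\rr$.

(a) Choose $i$ with $\abs{\phi(x_i)}\ge\norm\phi_\mu$, and put $t_j=g'\cdot x_j$. For $j\ne i$ we have $\Prob\{\abs{t_j-t_i}<4\zeta\}\le8\zeta/(\sqrt{2\pi}\Delta)\le1/(5n)$. Also $\Prob\{\abs{t_i}>2\}\le1/4$. So, with probability at least $1/2$, none of these events occurs. Fix such a $g'$, and consider the two intervals $-t_i\pm[\zeta,2\zeta]$. Each has Gaussian measure at least $\zeta/32$. For $\beta$ in either of them, $\abs{t_j+\beta}\ge\zeta$ for all $j$. The function $s_g$ is the same on the data for all $\beta$ in one interval, and changes only at $x_i$ when we pass to the other. Hence $\abs{\inner{\phi,s_g}}\ge\abs{\phi(x_i)}/n$ on at least one of the intervals. The expectation is thus at least $\zeta\norm\phi_\mu^2/(64n^2)$.

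(b) These functions form a linear space. If $\phi$ is orthogonal to it, then $\inner{\phi,s_g}=0$ for a.e.\ $g$. For a.e.\ $g'$, the image $m$ of the signed measure $\phi\mu$ under $x\mapsto g'\cdot x$ then satisfies $\int\sign(t+\beta)\,m(\mathrm dt)=0$ for a.e.\ $\beta$. Taking $\beta$ large shows that $m$ has total mass zero. It follows that the distribution function of $m$ vanishes a.e., so $m=0$. Therefore the Fourier transform of $\phi\mu$ vanishes, and $\phi=0$.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $V$ be an $N\times N$ matrix with independent centered entries of variance at most $s^2/N$. Then $\E\norm V_{\infty\to2}\le3s$.
\end{lemma}
\begin{proof}
Let $V_u$ be the columns of $V$. Then $\sqrt N\norm V_{\infty\to2}=\sup_{\abs y\le1}\sum_u\abs{V_u\cdot y}$, and $\sum_u\E\abs{V_u\cdot y}\le s\sqrt N$ for each such $y$. Let $\varepsilon_u$ be independent random signs. The symmetrization and contraction inequalities~\cite[Lemma 6.3, Theorem 4.12]{LT91} give
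\[
\E\sup_{\abs y\le1}\sum_u\big(\abs{V_u\cdot y}-\E\abs{V_u\cdot y}\big)\le2\,\E\sup_{\abs y\le1}\sum_u\varepsilon_u\abs{V_u\cdot y}\le2\,\E\Big|\sum_u\varepsilon_uV_u\Big|\le2s\sqrt N.\qedhere
\]
\end{proof}

\begin{definition}[Random parents]
A \emph{$q$-assignment of parents}, for $q\in(0,1]$, is a random structure in which every neuron of the layers $2,\dots,b$ independently chooses at most one parent in the previous layer, any given neuron being chosen with probability at least $q/N$. A \emph{path} is a tuple $\gamma=(u_1,\dots,u_b)$ in which $u_{l-1}$ is the parent of $u_l$ for every $l\ge2$. Paths are \emph{disjoint} if they share no neuron.
\end{definition}

\begin{lemma}\label{lem:paths}
Put $m=(q/4)^{b-1}$. A $q$-assignment of parents has at least $mN$ disjoint paths, except with probability $be^{-mN/4}$.
\end{lemma}
\begin{proof}
Suppose that $k$ disjoint partial paths have been built up to layer $l-1$, starting with $k=N$ for $l=2$. Reveal the choices in layer $l$ one at a time, and extend a path whenever its endpoint is chosen for the first time. While fewer than $k/2$ paths have been extended, each new neuron extends one with conditional probability at least $qk/(2N)$. So the number of extended paths stochastically dominates the minimum of $k/2$ and a binomial variable of mean $qk/2$. By Chernoff's bound, it is at least $qk/4$ except with probability $e^{-qk/16}$. Now iterate over $l$.
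\end{proof}

\begin{lemma}\label{lem:gram}
Let the data be finite, and consider a $q$-assignment of parents. Suppose that the rows of $A_1$ have the form $w_u+\rho_ug_u$, where the $g_u$ are standard Gaussian and
\[
\Prob\{\abs{w_u}\le K/2,\ \rho_u\ge32nK/\Delta\}\ge q_1 .
\]
Suppose that the pairs $(w_u,\rho_u)$, the vectors $g_u$ and the assignment are all independent. Put $\kappa=2^{-15}\Delta n^{-3}q_1(q/4)^{b-1}$. Then, except with probability $(n+b)e^{-\kappa N}$, there is a family $\Gamma$ of disjoint paths such that $\abs{z_1(u_1,x_i)}\ge K$ for all $\gamma\in\Gamma$ and $i\in[n]$, and
\[
\frac1N\sum_{\gamma\in\Gamma}\inner{\phi,s_\gamma}^2\ge16\kappa\norm\phi_\mu^2\quad\text{for all }\phi,\qquad\text{where } s_\gamma:=\sign z_1(u_1,\cdot).
\]
\end{lemma}
\begin{proof}
Condition on the assignment and take the paths of Lemma~\ref{lem:paths}. Keep a path if its first neuron $u$ satisfies $\abs{w_u}\le K/2$, $\rho_u\ge32nK/\Delta$ and $\min_i\abs{g_u\cdot\bar x_i}\ge\Delta/(16n)$. For such a path, $\abs{z_1(u,x_i)}\ge2K-K$ and $s_\gamma=s_{g_u}$ on the data.

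The quadratic forms $\phi\mapsto\ind\{\gamma\text{ is kept}\}\inner{\phi,s_\gamma}^2$ on the $n$-dimensional space $L^2(\mu)$ are independent, with eigenvalues in $[0,1]$. By Lemma~\ref{lem:half}(a), the least eigenvalue of their expected sum is at least $32\kappa N$. The matrix Chernoff bound~\cite[Theorem 1.1]{Tro12} states that, if this eigenvalue is at least $\Lambda$, then the least eigenvalue of the sum itself is at least $\Lambda/2$ except with probability $ne^{-\Lambda/8}$. The claim follows.
\end{proof}

\section{Gradient Flows on Deep Networks}\label{sec:flows}

Section~\ref{sec:chains} is deterministic, and shows that a rich enough family of chains survives training. Section~\ref{sec:proofmain} finds such a family in a random network. Sections~\ref{sec:stability} and~\ref{sec:convergence} compare different flows.

\subsection{Chains and their persistence}\label{sec:chains}
In this subsection all networks have width $N$. Put
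\[
\omega(K)=\sup_{\abs z\ge K/4}\max\{\abs{\sigma'(z)},\abs{\sigma(z)-\sign z}\}.
\]
Since $\sigma$ has limits and $\sigma''$ is bounded, $\omega(K)\to0$ as $K\to\infty$. The decay is exponential when $\sigma$ is saturating.

\begin{definition}[Chains]\label{def:chain}
Given $N\times N$ matrices $U_2,\dots,U_b$, a \emph{$K$-chain} is a tuple $\gamma=(u_1,\dots,u_b)\in[N]^b$ such that, for $2\le l\le b$,
\[
U_l(u_l,u_{l-1})\ge K\qquad\text{and}\qquad\sum_{u\ne u_{l-1}}\abs{U_l(u_l,u)}\le K/8 .
\]
\end{definition}

\begin{lemma}\label{lem:copy}
Let $\gamma$ be a $K$-chain, where $\omega(K)\le1/2$. Suppose that a network $\theta$, an input $x$ and a sign $s$ satisfy $sz_1(u_1,x)\ge K/4$ and
\[
\big|\big((M_l-U_l)h_{l-1}\big)(u_l,x)\big|\le K/8\qquad(2\le l\le b).
\]
Then $\abs{h_l(u_l,x)-s}\le\omega(K)$ and $\abs{\sigma'(z_l(u_l,x))}\le\omega(K)$ for every $l\in[b]$.
\end{lemma}
\begin{proof}
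If $sz_{l-1}(u_{l-1},x)\ge K/4$, then $sh_{l-1}(u_{l-1},x)\ge1/2$. Since $\abs{h_{l-1}}\le1$, it follows that $sz_l(u_l,x)\ge K/2-K/8-K/8=K/4$. The lemma follows by induction on $l$.
\end{proof}

For a family $\Gamma$ of disjoint chains, let $I_l\subseteq[N]$ be the set of its neurons in layer $l$. We write $M\ind_I$ for the matrix obtained from $M$ by erasing the columns outside $I$.

\begin{proposition}[Persistence]\label{prop:persist}
Let the data be finite, and let $K\ge16$, $\kappa\in(0,1]$ and $Q,S\ge1$. Suppose that at time zero $M_l=U_l+V_l$ for $2\le l\le b$, and that $\Gamma$ is a family of disjoint $K$-chains for $(U_l)$. Assume that the following conditions hold at time zero.
\begin{enumerate}
\item $\abs{z_1(u_1,x_i)}\ge K$ for all $\gamma\in\Gamma$ and $i\in[n]$. The functions $s_\gamma=\sign z_1(u_1,\cdot)$ satisfy $N^{-1}\sum_{\gamma\in\Gamma}\inner{\phi,s_\gamma}^2\ge8\kappa\norm\phi_\mu^2$ for all $\phi$.
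\item $\norm r_\mu\le Q$, $\norm a_2\le S$, and $\norm{M_l\ind_{I_{l-1}}}_{\infty\to2}\le S$ for $2\le l\le b$.
\item $\norm{V_l}_{\infty\to2}\le\nu:=\kappa^2/(2b^2nQ)$ for $2\le l\le b$, and $\omega(K)\le\kappa^3/(4bSQ^2)$.
\end{enumerate}
Then $\lambda_l(\theta_t)\ge\kappa$ for all $l\in[b]$ and all $t\ge0$.
\end{proposition}
\begin{proof}
Write $\omega=\omega(K)$. For $\gamma\in\Gamma$ define
\[
J_\gamma(t)=\sum_{l=1}^b\int_0^t\mu\big[\abs{\chi_l(u_l,\cdot)}\big]\diff t' .
\]
We call $\gamma$ \emph{lost} at time $t$ if $J_\gamma(t)\ge1$. We call it \emph{disturbed} at time $t$ if $\abs{(V_lh_{l-1})(u_l,x_i)}>1$ at that time for some $l\ge2$ and $i\in[n]$. Otherwise it is \emph{good}. A lost chain remains lost, but the set of disturbed chains may change arbitrarily with time. Since $\abs{h_{l-1}}\le1$ and the chains are disjoint, Chebyshev's inequality shows that at most $bn\nu^2N\le\kappa N$ chains are disturbed at any one time.

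\emph{Step 1: good chains are saturated.}
Suppose that $\gamma$ is not lost at time $t$. By~\eqref{eq:gf}, the value $z_1(u_1,x_i)$ has changed by at most $2$, and each entry $A_l(u_l,u)$ with $l\geq 2$ by at most $1$. Hence $s_\gamma(x_i)z_1(u_1,x_i)\ge K/4$, and in particular $\abs{\sigma'(z_1(u_1,x_i))}\le\omega$. If $\gamma$ is also undisturbed, then $\abs{((M_l-U_l)h_{l-1})(u_l,x_i)}\le2\le K/8$. So Lemma~\ref{lem:copy} gives, for every good chain and every $l$,
\begin{equation}\label{eq:good}
\abs{h_l(u_l,\cdot)-s_\gamma}\le\omega,\qquad\abs{\chi_l(u_l,\cdot)}\le\omega\abs{\psi_l(u_l,\cdot)} .
\end{equation}
Each chain contributes at most $\norm\phi_\mu^2/N$ to the sum in condition~(1). Thus, if at most $\kappa N$ chains are lost at time $t$, then
\begin{equation}\label{eq:improve}
G_l(\phi)\ge\frac1N\sum_{\gamma\text{ good}}\Big(\frac12\inner{\phi,s_\gamma}^2-\omega^2\norm\phi_\mu^2\Big)\ge(3\kappa-\omega^2)\norm\phi_\mu^2\ge2\kappa\norm\phi_\mu^2
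\end{equation}
for every $l$. This applies at $t=0$. If the proposition fails, there is therefore a first time $T\in(0,\infty)$ at which $\min_l\lambda_l(\theta_T)=\kappa$.

\emph{Step 2: the signals are integrable in time.}
By Lemma~\ref{lem:PL}, the flow has length at most $D=Q/\sqrt\kappa$ on $[0,T]$, and $\int_0^T\norm{r}_\mu\diff t\le Q/\kappa$. Let $\norm{\chi_l}^2=\int_0^1\norm{\chi_l(v,\cdot)}_\mu^2\diff v$. For $l\ge2$ and $t\le T$, equation~\eqref{eq:gf} gives
\[
\norm{\dot A_l}_2^2=\int_0^1G_{l-1}(\chi_l(v,\cdot))\diff v\ge\kappa\norm{\chi_l}^2 .
\]
Consequently
\begin{equation}\label{eq:chi}
\int_0^T\norm{\chi_l}\diff t\le D/\sqrt\kappa=Q/\kappa\qquad(2\le l\le b).
\end{equation}
On $[0,T]$ we have $\norm a_2\le S+D$ and $\norm{M_{l+1}\ind_{I_l}}_{\infty\to2}\le S+D$. So $N^{-1}\sum_{u\in I_l}\mu[\abs{\psi_l(u,\cdot)}]$ is at most $(S+D)\norm{\chi_{l+1}}$ if $l<b$, and at most $(S+D)\norm r_\mu$ if $l=b$. Since $S+D\le2SQ/\kappa$, we obtain
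\begin{equation}\label{eq:psi}
\int_0^T\frac1N\sum_{u\in I_l}\mu\big[\abs{\psi_l(u,\cdot)}\big]\diff t\le\frac{2SQ^2}{\kappa^2}\qquad(1\le l\le b).
\end{equation}

\emph{Step 3: few chains are lost.}
Let $\gamma$ be lost at time $T$, and stop the integral defining $J_\gamma$ when it first equals $1$. Before that time, the second bound in~\eqref{eq:good} holds for $l=1$ always, and for $l\ge2$ whenever $\gamma$ is undisturbed. Therefore
\[
1\le\omega\sum_{l=1}^b\int_0^T\mu\big[\abs{\psi_l(u_l,\cdot)}\big]\diff t+\sum_{l=2}^b\int_0^T\ind\{\gamma\text{ is disturbed at }t\}\,\mu\big[\abs{\chi_l(u_l,\cdot)}\big]\diff t .
\]
Sum over the lost chains and divide by $N$. Use~\eqref{eq:psi} for the first term. For the second, use the Cauchy--Schwarz inequality at each time, followed by~\eqref{eq:chi}. This gives
\[
\frac{\#\{\text{chains lost at time }T\}}N\le\omega\,\frac{2bSQ^2}{\kappa^2}+b\sqrt{bn}\,\nu\,\frac Q\kappa\le\frac\kappa2+\frac\kappa2 .
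\]
By~\eqref{eq:improve}, $\lambda_l(\theta_T)\ge2\kappa$ for every $l$. This contradicts the choice of $T$.
\end{proof}

\subsection{Global convergence}\label{sec:proofmain}
The perturbation $P_l$ need not have bounded operator norm, or even bounded row sums, as $N\to\infty$. We deal with this by truncating it at two levels. The very small entries form $V_l$, and the very large entries are avoided by discarding a few chains.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove that $\lambda_b(\theta_t)\ge\kappa$ for all $t$ with probability at least $1-p$. Lemma~\ref{lem:PL} then gives the decay of $R$. It also shows that the flow has finite length, so that it converges to a point where $R=0$.

Put
\[
Q=2B,\quad\nu=\frac{\kappa^2}{2b^2nQ},\quad\tau=\Big(\frac{p\nu}{20b}\Big)^2,\quad H=\frac{4b}{p\kappa},\quad S=B+\frac{20b\sqrt H}p .
\]
Since $n\le1/\kappa$ and $B\le K$, the numbers $Q$, $S$ and $1/\tau$ are bounded by a power of $K/(\kappa p)$ whose exponent depends only on $b$. As $\omega$ decays exponentially, condition~(3) with a large enough $C$ ensures that
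\begin{equation}\label{eq:Klarge}
K\ge16B,\quad K\ge64\Big(1+\log\frac K\tau\Big),\quad\omega(K)\le\frac{\kappa^3}{4bSQ^2},\quad(n+b)e^{-K}\le\frac p4 .
\end{equation}
Integrating the tail bound in condition~(1) gives
\begin{equation}\label{eq:moments}
N\,\E\big[\xi^2\ind\{\abs\xi\le s\}\big]\le2s,\qquad N\,\E\big[\abs\xi\ind\{\tau<\abs\xi\le K\}\big]\le1+\log(K/\tau).
\end{equation}
With truncations taken entry by entry, define
\[
U_l=A_l^\circ/N+P_l\ind\{\abs{P_l}>\tau\},\qquad V_l=P_l\ind\{\abs{P_l}\le\tau\}.
\]

\emph{Chains.} Say that neuron $v$ of layer $l$ has parent $u$ if
\[
P_l(v,u)\ge2K\qquad\text{and}\qquad\sum_{u'\ne u}\abs{P_l(v,u')}\ind\{\abs{P_l(v,u')}>\tau\}\le K/16 .
\]
A neuron has at most one parent, and the two events above are independent. By condition~(1), \eqref{eq:moments} and Markov's inequality, the second event fails with probability at most $1/K+16(1+\log(K/\tau))/K\le1/2$. So this is a $(q/2)$-assignment of parents. The rows of $A_l^\circ/N$ have absolute sums at most $B\le K/16$, and hence every path is a $K$-chain. Apply Lemma~\ref{lem:gram}, with $w_u$ the rows of $A_1^\circ$. Since $\kappa N\ge K$, it provides a family of disjoint chains with Gram bound $16\kappa$, except with probability $p/4$.

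\emph{Large entries.} The expected number of columns of $P_2,\dots,P_b$ that contain an entry of size larger than $H$ is at most $bN/H$. Except with probability $p/4$, there are at most $\kappa N$ such columns. Discard the chains that pass through the corresponding neurons. The remaining family $\Gamma$ satisfies condition~(1) of Proposition~\ref{prop:persist}.

\emph{Norms.} By Lemma~\ref{lem:matrix} and~\eqref{eq:moments}, $\E\norm{P_l\ind\{\abs{P_l}\le s\}}_{\infty\to2}\le3\sqrt{2s}$. Take $s=\tau$ and $s=H$, and apply Markov's inequality. Except with probability $p/2$, we have for every $l\geq 2$
\[
\norm{V_l}_{\infty\to2}\le\nu,\qquad\norm{P_l\ind\{\abs{P_l}\le H\}}_{\infty\to2}\le20b\sqrt H/p .
\]
The columns of $P_l$ indexed by $I_{l-1}$ are unaffected by truncation at $H$, so $\norm{M_l\ind_{I_{l-1}}}_{\infty\to2}\le S$. Finally, $\norm{a}_2\le B$ and $\norm{r}_\mu\le2B$ at time zero. All the conditions of Proposition~\ref{prop:persist} thus hold with probability at least $1-p$.
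\end{proof}

\subsection{Stability and sparse perturbations}\label{sec:stability}
The next estimate requires a uniform bound on only one of the two networks. Primed quantities refer to $\theta'$, except that $\sigma'$ is still the derivative of $\sigma$.

\begin{lemma}\label{lem:stab}
Let $\theta$ and $\theta'$ be graphon networks such that $\theta'$ has weights bounded by $B'$ and $\norm r_\mu\le B'$. There is $C=C(B,B',b,\sigma)$ such that, for all $l$ and all $\abs x\le1$,
\begin{align}
\norm{h_l(\cdot,x)-h_l'(\cdot,x)}_1+\abs{\hat y(x)-\hat y'(x)}&\le Cd_\cut(\theta,\theta'),\label{eq:forward}\\
\norm{\nabla R(\theta)-\nabla R(\theta')}_1&\le Cd_\cut(\theta,\theta')+C\sum_{j=2}^b\mu\big[\norm{(M_j-M_j')^\top\chi_j}_1\big].\label{eq:backward}
\end{align}
\end{lemma}
\begin{proof}
We have $z_l-z_l'=(M_l-M_l')h_{l-1}+M_l'(h_{l-1}-h_{l-1}')$. The first term has $L^1$ norm at most $\norm{A_l-A_l'}_\cut$, and $M_l'$ has norm at most $B'$ on $L^1$. By induction, $\norm{z_l-z_l'}_1\le Cd_\cut(\theta,\theta')$ for each $x$. The output layer is treated in the same way, and~\eqref{eq:forward} follows.

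Next, $\abs{\psi_l'},\abs{\chi_l'}\le C\abs{r'}$ and $\norm{r'}_\mu\le B+B'$. Use the identities
\begin{align*}
\psi_b-\psi_b'&=(a-a')r+a'(r-r'),\\
\chi_l-\chi_l'&=\sigma'(z_l)(\psi_l-\psi_l')+(\sigma'(z_l)-\sigma'(z_l'))\psi_l',\\
\psi_{l-1}-\psi_{l-1}'&=(M_l-M_l')^\top\chi_l+(M_l')^\top(\chi_l-\chi_l').
\end{align*}
Downward induction on $l$ bounds $\mu[\norm{\chi_l-\chi_l'}_1]$ by the right side of~\eqref{eq:backward}. To conclude, write $\chi h-\chi'h'=(\chi-\chi')h+\chi'(h-h')$ in~\eqref{eq:gf}, and likewise for the components $A_1$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
(a) Take $p=q_1=q$ in Theorem~\ref{thm:main}. Its first condition holds when $4Kq\le1$, the second when $K\ge32n/\Delta$, and the third when $K$ exceeds a fixed multiple of $\log(1/q)$. All of these are true for small $q$.

(b) Let $\abs{P_l}$ be the matrix of absolute values of $P_l$. Define vectors $w_b=1$ and $w_{l-1}=1+\abs{P_l}^\top w_l$. Since $P_l$ is independent of $w_l$,
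\[
\E\norm{w_{l-1}-1}_2^2\le\big(N\E[\xi^2]+(N\E\abs\xi)^2\big)\E\norm{w_l}_2^2\le24K^2q\,\E\norm{w_l}_2^2 .
\]
Also $\E\abs{\rho_ug_u}\le K^2q\sqrt{d+1}$. Fix $\eta\in(0,1)$. As $K^2q\to0$, with probability tending to one uniformly in $N$ we have
\begin{equation}\label{eq:small}
\norm{w_l-1}_2\le\eta\quad\text{for all }l,\qquad\norm{A_1(0)-A_1^\circ}_1\le\eta .
\end{equation}
We work on this event, with constants that depend only on $B,T,b,\sigma$. Put $e(t)=\norm{\theta_t-\theta_t^\circ}_1$. Since $\norm{NP_l}_1\le\norm{w_{l-1}-1}_1$, we have $e(0)\le b\eta$.

We claim that, on $[0,T]$,
\begin{equation}\label{eq:weighted}
\abs{\chi_l(v,x)}\le Cw_l(v)\abs{r(x)},\qquad\abs{A_l(v,u)-NP_l(v,u)}\le Cw_l(v)\qquad(2\le l\le b).
\end{equation}
The first bound holds for $l=b$ because $a$ is bounded. For each $l$, the first bound implies the second by~\eqref{eq:gf}. Together they give
\[
\abs{\psi_{l-1}(u,x)}\le C\abs{r(x)}\big(\norm{w_l}_2^2+(\abs{P_l}^\top w_l)(u)\big)\le Cw_{l-1}(u)\abs{r(x)},
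\]
which continues the induction.

The flow $\theta_t^\circ$ is uniformly bounded on $[0,T]$ by Lemma~\ref{lem:exist}. Write $w_l=1+(w_l-1)$, and use~\eqref{eq:weighted} and~\eqref{eq:small} to get
\begin{align*}
\mu\big[\norm{(M_l-M_l^\circ)^\top\chi_l}_1\big]&\le C\iint\abs{A_l-A_l^\circ}(v,u)\,w_l(v)\diff v\diff u\\
&\le C\big(e(t)+\norm{w_{l-1}-1}_1+\norm{w_l}_2\norm{w_l-1}_2\big)\le C(e(t)+\eta).
\end{align*}
Lemma~\ref{lem:stab} now yields $e(t)\le b\eta+C\int_0^t(e+\eta)$. By Gronwall's inequality, $\sup_{t\le T}e(t)\le C\eta$.
\end{proof}

\subsection{Convergence of finite dimensional gradient flows}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
After relabeling, we may assume that $d_\cut(\theta_0^{(k)},\theta_0)\to0$.

(a) By Lemma~\ref{lem:exist}, all the flows are uniformly bounded on $[0,T]$, and $\abs{\chi_l}\le C\abs r$. The last term of~\eqref{eq:backward} is then at most $Cd_\cut$, by the definition of the cut norm. Gronwall's inequality gives
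\begin{equation}\label{eq:gronwall}
\sup_{t\le T}\Big(d_\cut(\theta_t^{(k)},\theta_t)+\norm{(\theta_t^{(k)}-\theta_0^{(k)})-(\theta_t-\theta_0)}_1\Big)\le Cd_\cut(\theta_0^{(k)},\theta_0).
\end{equation}

(b) Let $\mathcal G$ be the set of graphon networks whose flow satisfies $\inf_{t\ge0}\lambda_b(\theta_t)>0$.

We first show that $\mathcal G$ is dense. A graphon network is the $L^1$ limit of its averages over dyadic partitions, and these are finite networks with the same bound on the weights. Perturb such a network as in Theorem~\ref{thm:sparse}, with $q$ small and $N\ge K/\kappa$. The proof of Theorem~\ref{thm:main} shows that the result lies in $\mathcal G$ with probability at least $1-q$. By Theorem~\ref{thm:sparse}(b), it is close to the unperturbed network in $\norm\cdot_1$ with high probability. Density follows.

Next, directly from the definition,
\[
\abs{\lambda_b(\theta)-\lambda_b(\theta')}\le2\max_i\norm{h_b(\cdot,x_i)-h_b'(\cdot,x_i)}_1 .
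\]
By~\eqref{eq:forward}, $\lambda_b$ is Lipschitz for $d_\cut$ on networks with uniformly bounded weights. It is also Lipschitz for $\norm\cdot_2$ on $\norm\cdot_2$-bounded sets, because $\norm{z_l-z_l'}_2\le\norm{A_l-A_l'}_2+\norm{A_l'}_2\norm{h_{l-1}-h_{l-1}'}_2$.

Now let $\theta_0\in\mathcal G$ and $3\kappa=\inf_t\lambda_b(\theta_t)$. By Lemma~\ref{lem:PL}, the flow $\theta_t$ has a finite length $D$. Put $S=D+\sup_k\norm{\theta_0^{(k)}}_2$. For fixed $T$, the increments in~\eqref{eq:gronwall} are uniformly bounded and converge in $L^1$, hence in $L^2$. So $\limsup_k\norm{\theta_T^{(k)}}_2\le S$, where $S$ does not depend on $T$.

Take any $\varrho\in(0,1)$ so small that $\lambda_b$ differs by at most $\kappa$ between networks of norm at most $S+2$ that are within distance $\varrho$ of each other. Choose $T$ with $\norm{r_T}_\mu<\varrho\sqrt\kappa$. By~\eqref{eq:gronwall} and~\eqref{eq:forward}, for all large $k$,
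\[
\inf_{t\le T}\lambda_b(\theta_t^{(k)})\ge2\kappa,\qquad\norm{r_T^{(k)}}_\mu<\varrho\sqrt\kappa,\qquad\norm{\theta_T^{(k)}}_2\le S+1 .
\]
Apply Lemma~\ref{lem:PL} from time $T$. It shows that $\lambda_b(\theta_t^{(k)})\ge\kappa$ for all $t$, so that $\theta_0^{(k)}\in\mathcal G$ and the risk decays at rate $2\kappa$. It also shows that both flows stay within $\varrho$ of their positions at time $T$. Therefore
\[
\limsup_{k\to\infty}\ \sup_{t\ge0}d_\cut(\theta_t^{(k)},\theta_t)\le2\sqrt{b+1}\,\varrho,
\]
and $\varrho$ is arbitrarily small.
\end{proof}

\section{Examples of Initializations}\label{sec:examples}

We now apply the preceding results to three families of random initial conditions.

\subsection{Cauchy weights}

\begin{proof}[Proof of Corollary~\ref{cor:cauchy}]
Here $\xi$ is $\epsilon/N$ times a standard Cauchy variable. So the first condition of Theorem~\ref{thm:main} holds, and
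\[
N\,\Prob\{\xi\ge2K\}=\frac N\pi\arctan\frac\epsilon{2KN}\ge\frac\epsilon{8K}=:q .
\]
A standard multivariate Cauchy vector has the law of $g/\abs\beta$, where $\beta$ is a standard Gaussian variable independent of $g$. Thus $\rho=\epsilon/\abs\beta$, and $\Prob\{\rho\ge s\}\ge\epsilon/(3s)$ for $s\ge1$. We may take $q_1=\epsilon\Delta/(96nK)$, which gives the stated form of $\kappa$. Since $\log(1/\kappa)$ grows only logarithmically in $K$, the third condition holds for the stated $K$ when its constant is large enough.
\end{proof}

No lighter fixed law can take the place of the Cauchy law.

\begin{proposition}\label{prop:sharp}
Let $\sigma(0)=0$. Suppose that at time zero $a=0$, and that the entries of $A_b$ are independent copies of a symmetric variable $\xi_0$, not depending on $N$, with $s\,\Prob\{\abs{\xi_0}>s\}\to0$ as $s\to\infty$. The other layers are arbitrary. Then, for every $T<\infty$, $\sup_{t\le T}\sup_x\abs{\hat y_t(x)}\to0$ in probability as $N\to\infty$.
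\end{proposition}
\begin{proof}
The expected fraction of rows of $M_b(0)$ with an entry of size larger than $1$ is at most $N\Prob\{\abs{\xi_0}>N\}=o(1)$. After truncation at $1$, the entries have variance at most $N^{-2}\int_0^N2s\,\Prob\{\abs{\xi_0}>s\}\diff s=o(1/N)$. Since $\abs{\sigma(z)}\le\min\{1,C\abs z\}$, Lemma~\ref{lem:matrix} shows that
\[
\eta_N:=\sup_{\norm h_\infty\le1}\norm{\sigma(M_b(0)h)}_2\to0
\]
in probability. Put $e(t)=\norm{a(t)}_2+\norm{A_b(t)-A_b(0)}_2$. Then $\norm{h_b(\cdot,x)}_2\le\eta_N+Ce(t)$ for every $x$. By~\eqref{eq:gf}, $\norm{\dot a}_2+\norm{\dot A_b}_2\le C(\eta_N+e(t))$. Gronwall's inequality gives $\abs{\hat y_t}\le e(t)\le C\eta_N$ on $[0,T]$.
\end{proof}

\begin{takeaway}
For i.i.d.\ hidden weights with a fixed symmetric law and zero initial output weights, a tail of order $1/s$ marks a threshold. Below it, a deep mean-field network needs a time that diverges with $N$ to begin learning. At the threshold, the Cauchy law gives exponential convergence at a rate independent of $N$.
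\end{takeaway}

\subsection{Rewired networks}
This is the example of Section~\ref{sec:example}. Given $q\in(0,1)$ and $K>0$, select each neuron of $\theta^\circ$ independently with probability $q$. In the first layer, replace the row of a selected neuron by $32nK/\Delta$ times a standard Gaussian vector. In a layer $l\ge2$, replace its row of $M_l$ by $K$ times a uniformly chosen coordinate vector. All these choices are independent.

\begin{proposition}\label{prop:rewire}
Let $\sigma$ be saturating, let the data be finite, and let $\theta^\circ$ be norm-bounded by $B$. Put $\kappa=2^{-15}\Delta n^{-3}q(q/4)^{b-1}$. There is $C=C(b,\sigma)$ such that, if $K\ge C\log(B/\kappa)$, then with probability at least $1-(n+b)e^{-\kappa N}$ the rewired network satisfies $R(\theta_t)\le e^{-2\kappa t}R(\theta_0)$ for all $t\ge0$.
\end{proposition}
\begin{proof}
The new edges form a $q$-assignment of parents, whose paths are $K$-chains for $U_l=M_l$ and $V_l=0$. Lemma~\ref{lem:gram} with $q_1=q$ gives condition~(1) of Proposition~\ref{prop:persist}. Condition~(2) holds with $Q=2B$ and $S=B+K$, and condition~(3) follows from the exponential decay of $\omega$. Now apply Lemma~\ref{lem:PL}.
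\end{proof}

\begin{takeaway}
Rewiring an arbitrarily small fraction of the neurons of a $\mu$P network, with edges of logarithmic strength, guarantees convergence to zero training risk at every depth.
\end{takeaway}

\subsection{Stable weights}
When the data are not finite, the first neuron of a chain is unsaturated near a hyperplane, and Proposition~\ref{prop:persist} is not available. For $\alpha<1/b$, however, strong chains are so numerous that the energy identity alone protects most of them.

We use two standard facts~\cite[Property 1.2.15, Section 2.5]{ST94}. A symmetric $\alpha$-stable variable has a tail of exact order $s^{-\alpha}$. A rotation invariant $\alpha$-stable vector is the product of a standard Gaussian vector and an independent positive variable with a tail of the same order.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Constants may depend on $\alpha,\epsilon,B,b,\sigma$. We will fix a small $\zeta\in(0,1)$, then a large $K$, and finally let $N\to\infty$.

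\emph{Step 1: chains.}
We have $N\Prob\{\abs\xi>s\}\le Cs^{-\alpha}$ for $s>0$, and $N\Prob\{\xi\ge s\}\ge cs^{-\alpha}$ for $s\ge1$. As $\alpha<1$, the first bound gives $N\E[\abs\xi\ind\{\abs\xi\le K\}]\le CK^{1-\alpha}$. Hence the absolute sum of a row of $P_l$ exceeds $K/8$ with probability at most $CK^{-\alpha}\le1/2$. Take $U_l=P_l$, and define parents by the two conditions in Definition~\ref{def:chain}. This is a $cK^{-\alpha}$-assignment.

Use Lemma~\ref{lem:paths}, and keep the chains with $\rho_{u_1}\ge K/\zeta$. With probability tending to one, we obtain a family $\Gamma$ of $k=\lceil mN\rceil$ disjoint $K$-chains, where
\[
m=c\,\zeta^\alpha K^{-\alpha b}\le1 .
\]
Note that $mK\to\infty$ as $K\to\infty$. The family is chosen without looking at the Gaussian vectors, so the $g_\gamma:=g_{u_1}$ are i.i.d.\ standard Gaussian. Since $\abs{\bar x}\ge1$, we have $\Prob\{\abs{g\cdot\bar x}<\zeta\}\le0.8\,\zeta$. By the law of large numbers, we may assume that $k^{-1}\sum_\gamma\mu\{x:\abs{g_\gamma\cdot\bar x}<\zeta\}\le\zeta$.

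\emph{Step 2: rigidity.}
Let $\theta$ be any network of width $N$ with $\norm{\theta-\theta_0}_2\le D$, and fix $x$. The remainders $z_1(u,x)-\rho_ug_u\cdot\bar x$ and $((M_l-P_l)h_{l-1})(u,x)$, as functions of $u$, have $\norm\cdot_2$-norm at most $\sqrt2(B+D)$. So at most $128b(B+D)^2N/K^2$ chains contain a neuron whose remainder exceeds $K/8$ in size. For every other chain with $\abs{g_\gamma\cdot\bar x}\ge\zeta$, Lemma~\ref{lem:copy} applies with $s=s_{g_\gamma}(x)$. Integrating over $x$ gives
\begin{equation}\label{eq:rigid}
\frac1k\sum_{\gamma\in\Gamma}\norm{h_b(u_b,\cdot)-s_{g_\gamma}}_\mu^2\le\mathcal E:=\omega(K)^2+4\zeta+\frac{512\,b(B+D)^2}{mK^2}.
\end{equation}
If $D=O(m^{-1/2})$, the last term is $O((mK)^{-2})$. In that case we can make $\mathcal E$ as small as we like by choosing $\zeta$ and then $K$.

\emph{Step 3: proof of (b).}
Put $\lambda=2^{-13}\Delta n^{-3}$, $\kappa=m\lambda$ and $D=3B/\sqrt\kappa$, and arrange that $\mathcal E\le\lambda$. By Lemma~\ref{lem:half}(a) and the law of large numbers, with probability tending to one, $k^{-1}\sum_\gamma\inner{\phi,s_{g_\gamma}}^2\ge4\lambda\norm\phi_\mu^2$ for all $\phi$. Together with~\eqref{eq:rigid}, this gives $\lambda_b\ge m(2\lambda-\mathcal E)\ge\kappa$ for all networks of width $N$ in the ball of radius $D$ around $\theta_0$. Since $\norm{r_0}_\mu\le2B$, the exit time argument of Lemma~\ref{lem:PL} completes the proof.

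\emph{Step 4: proof of (a).}
Fix $\eta>0$. By Lemma~\ref{lem:half}(b), there are $L\ge1$ and a function $F$ with $\abs F\le L$ and $\norm{\E[F(g)s_g]-f_*}_\mu\le\eta$. Put
\[
T=(B^2+L^2/m)/\eta^2,\qquad D=B\sqrt{2T},
\]
and arrange that $\mathcal E\le\eta^2/L^2$. By~\eqref{eq:energy} and the Cauchy--Schwarz inequality, $\norm{\theta_t-\theta_0}_2\le D$ for $t\le T$.

Define $a_*(u_b)=(N/k)F(g_\gamma)$ at the last neuron of each chain, and $a_*=0$ elsewhere. Then $\norm{a_*}_2^2\le L^2/m$. Let $f_t=\int_0^1a_*(v)h_b(v,\cdot)\diff v$, with the features evaluated at $\theta_t$. By the law of large numbers in $L^2(\mu)$, with probability tending to one the function $k^{-1}\sum_\gamma F(g_\gamma)s_{g_\gamma}$ is within $2\eta$ of $f_*$. Then~\eqref{eq:rigid} gives $\norm{f_t-f_*}_\mu\le3\eta$ for all $t\le T$. By~\eqref{eq:gf},
\[
\frac{\mathrm d}{\mathrm dt}\norm{a-a_*}_2^2=-2\inner{r_t,\hat y_t-f_t}\le-2\norm{r_t}_\mu^2+6\eta\norm{r_t}_\mu\le-\norm{r_t}_\mu^2+9\eta^2 .
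\]
Integrate over $[0,T]$, and recall that $\norm{r_t}_\mu$ is non-increasing. We obtain
\[
2(R(\theta_T)-R_*)=\norm{r_T}_\mu^2\le\frac{2B^2+2L^2/m}T+9\eta^2=11\eta^2 .
\]
Since $\eta$ is arbitrary, this proves (a).
\end{proof}

\begin{thebibliography}{BKLW24}

\bibitem[ALS19]{ALS19}
Z.~Allen-Zhu, Y.~Li, and Z.~Song.
A convergence theory for deep learning via over-parameterization.
In \emph{International Conference on Machine Learning}, 2019.

\bibitem[AOY19]{AOY19}
D.~Ara\'ujo, R.~I. Oliveira, and D.~Yukimura.
A mean-field limit for certain deep neural networks.
arXiv:1906.00193, 2019.

\bibitem[BKLW24]{BKLW24}
A.~Braun, M.~Kohler, S.~Langer, and H.~Walk.
Convergence rates for shallow neural networks learned by gradient descent.
\emph{Bernoulli}, 30(1), 2024.

\bibitem[CB18]{CB18}
L.~Chizat and F.~Bach.
On the global convergence of gradient descent for over-parameterized models using optimal transport.
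In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem[Cha22]{Cha22}
S.~Chatterjee.
Convergence of gradient descent for deep neural networks.
arXiv:2203.16462, 2022.

\bibitem[COB19]{COB19}
L.~Chizat, E.~Oyallon, and F.~Bach.
On lazy training in differentiable programming.
In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[CVB22]{CVB22}
Z.~Chen, E.~Vanden-Eijnden, and J.~Bruna.
On feature learning in neural networks with global convergence guarantees.
In \emph{International Conference on Learning Representations}, 2022. arXiv:2204.10782.

\bibitem[Cyb89]{Cyb89}
G.~Cybenko.
Approximation by superpositions of a sigmoidal function.
\emph{Mathematics of Control, Signals and Systems}, 2:303--314, 1989.

\bibitem[CYZG25]{CYZG25}
Z.~Chen, G.~Yang, Q.~Zhao, and Q.~Gu.
Global convergence and rich feature learning in $L$-layer infinite-width neural networks under $\mu$P parametrization.
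In \emph{International Conference on Machine Learning}, 2025. arXiv:2503.09565.

\bibitem[DK22]{DK22}
S.~Drews and M.~Kohler.
On the universal consistency of an over-parametrized deep neural network estimate learned by gradient descent.
arXiv:2208.14283, 2022.

\bibitem[DLL+19]{DLL19}
S.~S. Du, J.~D. Lee, H.~Li, L.~Wang, and X.~Zhai.
Gradient descent finds global minima of deep neural networks.
In \emph{International Conference on Machine Learning}, 2019.

\bibitem[FFP20]{FFP20}
S.~Favaro, S.~Fortini, and S.~Peluchetti.
Stable behaviour of infinitely wide deep neural networks.
arXiv:2003.00394, 2020.

\bibitem[FFP22]{FFP22}
S.~Favaro, S.~Fortini, and S.~Peluchetti.
Large-width asymptotics for ReLU neural networks with $\alpha$-stable initializations.
arXiv:2206.08065, 2022.

\bibitem[GB26]{GB26}
M.~Glasgow and J.~Bruna.
Uniform-in-time weak propagation-of-chaos in shallow neural networks.
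arXiv:2605.22010, 2026.

\bibitem[JGH18]{JGH18}
A.~Jacot, F.~Gabriel, and C.~Hongler.
Neural tangent kernel: convergence and generalization in neural networks.
In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem[JLLY21]{JLLY21}
P.~Jung, H.~Lee, J.~Lee, and H.~Yang.
$\alpha$-Stable convergence of heavy-tailed infinitely-wide neural networks.
arXiv:2106.11064, 2021.

\bibitem[Lov12]{Lov12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem[LT91]{LT91}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem[MMN18]{MMN18}
S.~Mei, A.~Montanari, and P.-M. Nguyen.
A mean field view of the landscape of two-layer neural networks.
\emph{Proceedings of the National Academy of Sciences}, 115:E7665--E7671, 2018.

\bibitem[Nea96]{Nea96}
R.~M. Neal.
\emph{Bayesian Learning for Neural Networks}.
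Springer, 1996.

\bibitem[NP23]{NP23}
P.-M. Nguyen and H.~T. Pham.
A rigorous framework for the mean field limit of multilayer neural networks.
\emph{Mathematical Statistics and Learning}, 6, 2023. arXiv:2001.11443.

\bibitem[OPST21]{OPST}
S.~Oh, S.~Pal, R.~Somani, and R.~Tripathi.
Gradient flows on graphons: existence, convergence, continuity equations.
arXiv:2111.09459, 2021.

\bibitem[OS20]{OS20}
S.~Oymak and M.~Soltanolkotabi.
Toward moderate overparameterization: global convergence guarantees for training shallow neural networks.
\emph{IEEE Journal on Selected Areas in Information Theory}, 1(1):84--105, 2020.

\bibitem[PN20]{PN20}
H.~T. Pham and P.-M. Nguyen.
A note on the global convergence of multilayer neural networks in the mean field regime.
arXiv:2006.09355, 2020.

\bibitem[Pol63]{Pol63}
B.~T. Polyak.
Gradient methods for the minimisation of functionals.
\emph{USSR Computational Mathematics and Mathematical Physics}, 3(4):864--878, 1963.

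\bibitem[PPP26]{PPP26}
R.~Petit, C.~Poon, and G.~Peyr\'e.
On the global convergence of gradient flow for wide shallow models beyond homogeneous nonlinearities.
arXiv:2605.10775, 2026.

\bibitem[ST94]{ST94}
G.~Samorodnitsky and M.~S. Taqqu.
\emph{Stable Non-Gaussian Random Processes}.
Chapman \& Hall, 1994.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12:389--434, 2012.

\bibitem[YH21]{YH21}
G.~Yang and E.~J. Hu.
Tensor programs IV: feature learning in infinite-width neural networks.
In \emph{International Conference on Machine Learning}, 2021.

\end{thebibliography}

\end{document}
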